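# The backscattering of polarised light far from the beam: an exact law for the azimuthal patterns and its implications for the shape of the source of diffusing radiation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the azimuthal patterns seen when polarised light is backscattered by a suspension of non-absorbing spheres. Using the vector radiative transfer equation, with all orders of scattering and no diffusion approximation, we obtain the patterns at a large distance $\rho$ from the beam for spheres of any size. They fade as powers of $\rho$. The twofold contrast is $15\Lambda/\rho^2$, where $\Lambda$ is a quadrupole moment of the apparent source of diffusing light. The fourfold contrast between crossed polarisers is $21/10$ times the square of the twofold contrast, whatever the spheres. We prove that $\Lambda$ is negative for small spheres and nonzero except at isolated sizes. The distant patterns are carried by diffusing photons that reach depths proportional to $\rho$, and we find how they depend on the thickness of the sample. The apparent source itself lies at a depth between $l^*/4$ and $4l^*/3$, where $l^*$ is the transport mean free path.

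## 1 Introduction

A linearly polarised beam entering a colloidal suspension is surrounded by a halo with two lobes, or with four when the analyser is crossed [1, 2]. The halo depends on the scatterers, and so offers a way to measure them without disturbing the sample.

Gopal, Ramachandran and Sood [1] attributed the lobes to "reflected snake photons", which are strongly deflected only once and come from within about $4l^*$ of the surface. Their model treats diffuse light as a featureless background. It needs a fitted depolarised fraction and does not reproduce the pattern for parallel polarisers. Raković and Kattawar [3] calculated the doubly scattered light. Later work combined symmetry with simulation [4, 5] or used the geometric phase [6]. A recent retrieval of particle sizes [7] relies on Monte Carlo tables, with double scattering as its analytic approximation. In the diffusive regime the usual description is scalar [8], since the polarised modes of the bulk decay exponentially [9].

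Exact half-space results exist for Rayleigh scatterers [10–12]. The closest to ours is that of Amic, Luck and Nieuwenhuizen [12], who solved that problem at nonzero transverse wavevector $q$. They showed that the term linear in $|q|$ is unpolarised and proportional to the Milne solution. Mueller and Crosbie [13] computed the corresponding spatial patterns. As we recall, they also gave approximations at large radius, which we have not been able to compare with ours. We therefore claim no priority for the Rayleigh case by itself.

Here we show, for spheres of any size, that the whole singular part of the reflection matrix has rank one, to all orders in $q$. This forces a relation between the twofold and fourfold patterns that contains no parameter. It also shows that the diffuse background is itself patterned. We know of no earlier derivation of these laws or of their dependence on sample thickness.

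Some notation is needed. The spheres have real relative index $n_r\neq1$ and size parameter $x$. Lengths are measured in units of the scattering mean free path. The mean cosine of the scattering angle is $g$, and $l^*=1/(1-g)$. The letter $C$ denotes constants that may depend on the spheres.

Sections 2 and 3 give the geometry and the results. Section 4 sets up the transport model, and section 5 derives the far patterns. Section 6 treats the penetration depth, and section 7 lists the limitations. The source of diffusing photons is examined in section 8, and section 9 concludes.

## 2 Scattering geometry

The medium fills $0<z<L$, with $L\le\infty$, and its faces do not reflect. A collimated beam of unit power and Gaussian profile $w(\rho)$ enters along $+z$. We observe the radiance leaving along $-z$ at the point with polar coordinates $(\rho,\phi)$.

The Mueller matrix $M_{ij}(\rho,\phi)$, $0\le i,j\le3$, relates the incoming and outgoing Stokes vectors. Both are referred to the same $x$ and $y$ axes. We shall see that $M_{01}=M_{10}$. For light polarised along $x$, the three arrangements of [1] (no analyser, parallel analyser and crossed analyser) then give

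$$I_{PO}=M_{00}+M_{01},\qquad I_{VV}=\tfrac12(M_{00}+2M_{01}+M_{11}),\qquad I_{VH}=\tfrac12(M_{00}-M_{11}).$$

We define the contrasts $C_2$ and $C_4$ by $I_{PO}\propto1+C_2\cos2\phi$ and $I_{VH}\propto1-C_4\cos4\phi$.

## 3 Results

**Theorem 1.** *Let $L=\infty$. There are constants $h>0$ and $\Lambda$, depending only on the spheres, such that as $\rho\to\infty$, with $\epsilon=15\Lambda/\rho^2$,*

$$
\begin{aligned}
M_{00}&=\frac{3h^2}{8\pi^2l^*\rho^3}\,[1+O(\rho^{-2})],\\
M_{01}=M_{10}&=M_{00}\,[\epsilon\cos2\phi+O(\rho^{-4})],\\
M_{02}=M_{20}&=M_{00}\,[\epsilon\sin2\phi+O(\rho^{-4})],\\
M_{11},\ M_{22}&=M_{00}\,[\epsilon^2(\tfrac12\pm\tfrac{21}{10}\cos4\phi)+O(\rho^{-6})],\\
M_{12}=M_{21}&=M_{00}\,[\tfrac{21}{10}\epsilon^2\sin4\phi+O(\rho^{-6})].
\end{aligned}
$$

*The seven elements involving circular polarisation decay exponentially.*

The first line has the form familiar from scalar diffusion theory [14]. The other lines describe all three arrangements. In particular $I_{VV}\propto1+2\epsilon\cos2\phi+O(\rho^{-4})$, and whenever $\Lambda\ne0$,

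$$\lim_{\rho\to\infty}\frac{C_4}{C_2^{\,2}}=\frac{21}{10}.\tag{1}$$

For a finite sample, let $D_0=1$, $D_1=\Lambda(\partial_x^2-\partial_y^2)$ and $D_2=2\Lambda\partial_x\partial_y$. Their orders are $n_0=0$ and $n_1=n_2=2$.

**Theorem 2.** *For fixed finite $L$, every $M_{ij}$ decays exponentially in $\rho$. If $L\to\infty$ with $\rho/L$ in a compact subset of $(0,\infty)$, then for $i,j\le2$*

$$M_{ij}=\frac{3h^2}{4\pi l^*}\,D_iD_jU_L+o(L^{-3-n_i-n_j}),\qquad U_L=\frac1{\pi L}\sum_{n\ge1}k_n^2K_0(k_n\rho).$$

*Here $k_n=n\pi/L$, and $K_\nu$ is the modified Bessel function.*

Finally, let $z_e$ be the extrapolation length of the Milne problem. We show in section 8 that $z_s=h-z_e$ is the depth of the apparent source.

**Theorem 3.**

*(a) For all spheres, $\frac14l^*\le z_s\le\frac43l^*$.*

*(b) For Rayleigh scatterers, $\Lambda\le-1/32$, and $\Lambda$ is given in closed form by (18).*

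*(c) For each $n_r$, $\Lambda<0$ when $x$ is small, and $\Lambda\neq0$ outside a discrete set of values of $x$.*

## 4 The transport model

### 4.1 Scattering and depolarisation

Light travelling along the unit vector $s$ is described by a $3\times3$ coherency matrix $f(s)$ with $fs=0$ and $s^Tf=0$. Write $\mu=s_z$. Unpolarised light is a multiple of $P=1-ss^T$. Scattering acts by

$$Kf(s)=\int J(s,s')f(s')J(s,s')^\dagger\,ds',\qquad J=S_2\,e_\parallel e_\parallel'^{\,T}+S_1\,e_\perp e_\perp^T .$$

Here $e_\perp$ is normal to the scattering plane, $e_\parallel=e_\perp\times s$ and $e'_\parallel=e_\perp\times s'$. The Mie amplitudes $S_1,S_2$ [15] are normalised so that $\int JJ^\dagger ds'=P(s)$ and $\int J^\dagger J\,ds=P(s')$.

We use the inner product $\langle f,f'\rangle=(8\pi)^{-1}\int\mathrm{tr}\,f^\dagger f'\,ds$, for which $\|P\|=1$. Put $\Pi f=\langle P,f\rangle P$ and $f^\circ=f-\Pi f$. The Cauchy–Schwarz inequality gives $\|K\|\le1$. Integration over the azimuth shows that both $K$ and $K^*$ fix $P$ and multiply $s_jP$ by $g$.

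**Lemma 1.** *There is $\gamma\in(0,1]$ with $\mathrm{Re}\langle f,(1-K)f\rangle\ge\gamma\|f^\circ\|^2$.*

*Proof.* Expanding the square gives

$$\mathrm{Re}\langle f,(1-K)f\rangle=\frac1{16\pi}\iint|f(s)J-Jf(s')|^2\,ds\,ds',$$

with the Hilbert–Schmidt norm. Since $K$ is compact, it suffices to show that this vanishes only for multiples of $P$.

If it vanishes, $f(s')$ commutes with $J(s',s)J(s,s')=\mathrm{diag}(S_2^2,S_1^2)$ for almost all $s,s'$. Provided $S_1^2\not\equiv S_2^2$, the matrix $f(s')$ is then diagonal for almost every choice of scattering plane, and so is a multiple of $P(s')$. The relation $f(s)J=Jf(s')$ makes the multiple constant.

To check the proviso, note that $S_1\pm S_2$ are analytic in the scattering angle. The sum is nonzero in the forward direction, by the optical theorem. The difference vanishes identically only if the Mie coefficients satisfy $a_n=b_n$ for all $n$. By the formulas of [15], $a_n=b_n$ requires the Riccati–Bessel function of order $n$, or its derivative, to vanish at $n_rx$. This fails for large $n$. In the Rayleigh limit $S_2=S_1\cos\theta$, so the proviso holds there too. ∎

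### 4.2 The transport equation

Let $\sigma_0,\dots,\sigma_3$ be the Stokes matrices in the $xy$ plane, with $\sigma_0$ the identity, $\sigma_1=\mathrm{diag}(1,-1)$ and $\sigma_2$ real. After a Fourier transform in $x$ and $y$, the scattered light for input $\sigma_j$ obeys

$$T_qf:=\mu\,\partial_zf+i(q\cdot s)f+(1-K)f=G_j,\qquad G_j=e^{-z}J(s,\hat z)\sigma_jJ(s,\hat z)^\dagger,\tag{2}$$

with zero inflow at the faces. Call the solution $f^{(j)}$. Then $\hat M=\hat wR$, where $R_{ij}(q)$ is $\mathcal O_i[f^{(j)}]$ plus a constant diagonal term from single scattering, and

$$\mathcal O_i[f]=\tfrac12\int_0^Le^{-z}\,\mathrm{tr}\,\sigma_i(Kf)(z,-\hat z)\,dz.$$

This functional is bounded on $L^2$ because $J$ is bounded.

We need the moments $F=\langle\mu P,f\rangle$ and $N=\langle\mu^2P,f\rangle$. Since $N=\frac13\langle P,f\rangle+\langle\mu^2P,f^\circ\rangle$, at each depth

$$\|f\|\le3|N|+4\|f^\circ\|.\tag{3}$$

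If $T_qf=G$, then

$$F'+i\langle(q\cdot s)P,f\rangle=\langle P,G\rangle,\qquad N'+i\langle\mu(q\cdot s)P,f\rangle+(1-g)F=\langle\mu P,G\rangle.\tag{4}$$

**Lemma 2.** *Let $q$ be real and $\delta>0$. In $L^2$ of depth and direction:*

*(a) $\|T_q^{-1}\|\le C_\delta$ for $|q|\ge\delta$ and all $L\le\infty$;*

*(b) $\|T_q^{-1}\|\le C(1+L)^2$ for $|q|\le1$ and $L<\infty$.*

*Proof.* Let $t^2$ be the sum of $\langle f,|\mu|f\rangle$ over the faces. Pairing $T_qf=G$ with $f$ gives

$$\tfrac12t^2+\gamma\|f^\circ\|^2\le\|f\|\,\|G\|.\tag{5}$$

(a) Write $f=\mathcal L(\Pi f+Kf^\circ+G)$, where $\mathcal L$ describes free flight with attenuation. It is the restriction to $0<z<L$ of the Fourier multiplier $(1+i\kappa\cdot s)^{-1}$, with $\kappa=(q,k_z)$. Hence $\|\mathcal L\|\le1$, and

$$\|\Pi\mathcal L\Pi\|\le\sup_{|\kappa|\ge\delta}\frac{\arctan|\kappa|}{|\kappa|}<1.$$

Thus $\|f\|\le C_\delta(\|f^\circ\|+\|G\|)$, and (5) finishes the estimate.

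(b) In the second equation of (4), both $F$ and the term containing $q$ involve only $f^\circ$. Also $|N(0)|\le t$. Integrating and using (3) gives $\|f\|\le C(1+L)(t+\|f^\circ\|+\|G\|)$, and (5) again finishes the estimate.

Both estimates hold uniformly when $K$ is replaced by $\omega K$, $0\le\omega\le1$. Invertibility follows by continuity from $\omega=0$. ∎

Letting $\omega\uparrow1$ identifies the solution with the sum over orders of scattering. An imaginary part in $q$, or a weight $e^{\eta z}$, changes $T_q$ by a bounded operator. The bounds therefore persist in a narrow complex strip about real $q$, where $R$ is analytic. They also persist with a small exponential weight.

## 5 The diffusing photons

In this section $L=\infty$. By Lemma 2, the only possible singularity of $R$ is at $q=0$.

### 5.1 The boundary layer

Fix a smooth function $\chi(z)$ that is 0 near $z=0$ and 1 for $z\ge1$. Let $X$ be the space of fields with $e^{\eta z}f\in L^2$. Let $X_1$ consist of those $v\in X$ that have $\mu\partial_zv\in X$ and zero inflow. The next lemma adapts the energy method for the scalar Milne problem [16].

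**Lemma 3.** *For small $\eta>0$, the map $(c,v)\mapsto T_0(c\chi P+v)$ is an isomorphism from $\mathbb C\times X_1$ onto $X$.*

*Proof.* Write $f=c\chi P+v=cP+u$ and $G=T_0f=T_0u$. Then $u\in X$. Let $F,N$ be the moments of $u$, and use the norm of $X$.

Integrating (4) from infinity bounds $\|F\|$, $\|N\|$, $|F(0)|$ and $|N(0)|$ by $C_\eta\|G\|$. So by (3), $\|u\|\le4\|u^\circ\|+C_\eta\|G\|$. With $t^2=-\langle f,\mu f\rangle(0)$, we have

$$-\langle u,\mu u\rangle(0)=t^2+2\,\mathrm{Re}\,\bar cF(0),\qquad|c|\le3t+3|N(0)|.$$

The second relation comes from $\langle\mu^2P,f(0)\rangle=c/3+N(0)$. Pairing the equation with $e^{2\eta z}u$ gives

$$\tfrac12t^2+\gamma\|u^\circ\|^2\le\eta\|u\|^2+\|u\|\,\|G\|+|c|\,|F(0)|.$$

For $\eta\le\gamma/64$ these inequalities yield $|c|+\|u\|\le C_\eta\|G\|$. The equation then bounds $\mu\partial_zv$.

The same estimate holds uniformly for the operators $(1-\tau)\Pi+\tau K$, $0\le\tau\le1$. At $\tau=0$ we have the classical isotropic Milne problem. For bounded, compactly supported sources it has a solution that tends exponentially to a constant [16]. For small $\eta$ the range is therefore dense as well as closed. Surjectivity at $\tau=1$ follows by continuity. ∎

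### 5.2 The singular part of the reflection matrix

Zero is a simple isolated eigenvalue of $1-K$. For small $\kappa\in\mathbb C^3$, analytic perturbation theory [17] gives an analytic eigenvalue of $\kappa\cdot s+1-K$. Its eigenvector, normalised by $\langle P,\psi\rangle=1$, is

$$\psi(\kappa)=(1-l^*\kappa\cdot s)P+O(|\kappa|^2).$$

By rotational invariance the eigenvalue depends only on $\kappa\cdot\kappa$, so it vanishes when $\kappa\cdot\kappa=0$. Hence

$$E_k(z)=\psi(iq,k)\,e^{kz}$$

solves $T_qE_k=0$ whenever $k^2=q\cdot q$. Modes with complex wavevector are standard in scalar transport [18].

We now treat $q$ and $k$ as *independent* complex variables. Define

$$\mathcal A_{q,k}(c,v)=T_qv+c\,\chi'\mu E_{-k}.$$

This operator is analytic in $(q,k)$, and at the origin it is the isomorphism of Lemma 3. It therefore has an analytic inverse near the origin. When $k^2=q\cdot q$, it equals $T_q(c\chi E_{-k}+v)$. In that case we obtain two solutions, both with zero inflow:

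$$f^{(j)}_k=c_j(q,k)\,\chi E_{-k}+v_j,\qquad T_qf_k^{(j)}=G_j,\tag{6}$$

$$m=\chi\,\frac{E_k-E_{-k}}{2k}+\zeta(q,k)\,\chi E_{-k}+v,\qquad T_qm=0.\tag{7}$$

Here $(c_j,v_j)=\mathcal A^{-1}G_j$ and $(\zeta,v)=-\mathcal A^{-1}[\chi'\mu(E_k-E_{-k})/2k]$ are analytic in $(q,k)$.

At the origin, $m$ is the Milne solution $m_0$, which behaves at depth as $(z+z_e-l^*\mu)P$ with $z_e=\zeta(0,0)$. We define $h=\mathcal O_0[m_0]$. Section 8.1 shows that $h\ge l^*$.

For small real $q\ne0$, the solution (6) with $k=|q|$ is square integrable, so it is the physical one. Split its output into parts even and odd in $k$, and put $k^2=q\cdot q$. This gives

$$R(q)=A(q)+|q|\,B(q),\tag{8}$$

with $A$ and $B$ analytic near $q=0$.

Now consider $f_k^{(j)}-f_{-k}^{(j)}+2k\,c_j(q,-k)\,m$. It solves the homogeneous equation with zero inflow, and its $E_k$ terms cancel. It therefore lies in the kernel of $\mathcal A_{q,k}$ and vanishes. Reading off its $E_{-k}$ coefficient and its output, we find

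$$c_j(q,k)=r\,c_j(q,-k),\quad r=1-2k\zeta,\qquad B_{ij}(q)=-\mathcal O_i[m]\;c_j(q,-k).\tag{9}$$

Thus **$B(q)$ has rank at most one.**

### 5.3 Reciprocity and symmetry

Let $(f,f')=(8\pi)^{-1}\int\mathrm{tr}\,f(s)f'(-s)^T\,ds$. Since $J(-s',-s)=J(s,s')^T$, the operator $K$ is symmetric for this bilinear form. It follows that

$$\frac d{dz}(\mu f,f')=(T_qf,f')-(f,T_{-q}f'),\qquad\int_0^\infty(G_j,f)\,dz=\frac{\mathcal O_j[f]}{4\pi}\quad(j\le2).$$

For two fields with zero inflow, $(\mu f,f')$ vanishes at $z=0$.

Applied to two solutions of (2), these identities give $R_{ij}(q)=R_{ji}(-q)$ for $i,j\le2$. A half turn about the beam shows that $R$ is even in $q$, so this block is symmetric.

Applied to $f^{(0)}_0$ and $m_0$ at $q=0$, they give $c_0l^*/3=h/4\pi$. Hence

$$c_0(0,0)=\frac{3h}{4\pi l^*},\qquad B_{00}(0)=-\frac{3h^2}{4\pi l^*}\ne0.\tag{10}$$

The splitting (8) is unique, so $B$ inherits the symmetries of $R$. For $q$ along $x$, the reflection $y\to-y$ makes $B_{20}$, $B_{30}$, $B_{02}$ and $B_{03}$ vanish. The ratio $B_{10}/B_{00}$ is even and analytic, and a quarter turn shows that it is zero at $q=0$. Write it as $-\lambda(q^2)q^2$, and set $\Lambda=\lambda(0)$.

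Rotating $q$ and using the rank-one property, we obtain the entire singular part:

$$B_{ij}=B_{00}\,\alpha_i\alpha_j,\qquad\alpha=\big(1,\ -\lambda(q^2)(q_x^2-q_y^2),\ -2\lambda(q^2)q_xq_y,\ 0\big).\tag{11}$$

### 5.4 The intensity patterns

We can now prove Theorem 1. Away from $q=0$, the function $\hat wR$ is smooth, and it decreases rapidly together with its derivatives. The expansion of $M$ at large $\rho$ is therefore obtained by transforming the Taylor series of $\hat wB$, multiplied by $|q|$, term by term [19]. For $\rho\neq0$ the inverse transform of $|q|$ is $-1/(2\pi\rho^3)$. The Taylor series is even, so (10) and (11) give

$$M_{ij}=\frac{3h^2}{4\pi l^*}\,D_iD_j\,\frac1{2\pi\rho^3}+O(\rho^{-5-n_i-n_j}),\qquad i,j\le2.$$

With $\partial=\partial_x+i\partial_y$, direct differentiation gives

$$\partial^2\rho^{-3}=15\,e^{2i\phi}\rho^{-5},\qquad\partial^4\rho^{-3}=945\,e^{4i\phi}\rho^{-7},\qquad\partial^2\bar\partial^2\rho^{-3}=225\,\rho^{-7}.$$

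Since $D_1\pm iD_2$ equal $\Lambda\partial^2$ and $\Lambda\bar\partial^2$, the stated formulas follow. The number $21/10$ is $945/(2\cdot15^2)$.

If $i$ or $j$ is 3, then $B_{ij}=0$. So $R_{ij}$ is analytic and bounded in a full strip about real $q$, and shifting the contour gives exponential decay. ∎

## 6 Penetration depth of the pattern-forming photons

For fixed $L$, Lemma 2 makes $R$ analytic and bounded in a strip. This proves the first statement of Theorem 2.

For the second, we match solutions from the two faces, as is done at $q=0$ in [12]. Let $R_L$ be the reflection matrix of the slab. Take $k=|q|\le\delta$ with $\delta$ small, and let $\check m$ be the mirror image of $m$ in the plane $z=L/2$. Apart from their boundary layers,

$$m=\frac{E_k-rE_{-k}}{2k},\qquad\check m=\frac{e^{kL}E_{-k}-re^{-kL}E_k}{2k}.$$

The bulk parts of $f_k^{(j)}+c'm$ and $c''\check m$ agree exactly if

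$$c''=\frac{2k\,c_j(q,k)\,e^{-kL}}{1-r^2e^{-2kL}},\qquad c'=-re^{-kL}c''.$$

For large $L$ we have $|r|^2e^{-2kL}\le e^{-kL}$, so these coefficients are uniformly bounded.

Join the two fields with a cutoff on $[L/2,L/2+1]$. The result has zero inflow and solves (2) up to an error $O(e^{-\eta L/2})$. By Lemma 2(b) it is within $O(L^2e^{-\eta L/2})$ of the true solution. Using (9),

$$R_L-R_\infty=2kB(q)\,\frac{r^2e^{-2kL}}{1-r^2e^{-2kL}}+O(e^{-\eta'L})\tag{12}$$

for some $\eta'>0$. For $|q|\ge\delta$, the half-space solution decays exponentially in $z$, uniformly in $q$. Cutting it off and using Lemma 2(a) shows that $R_L-R_\infty$ is exponentially small there.

Multiply by $\hat w$, invert the transform and rescale $q$ by $1/L$. The main term of (12) is bounded by $Ck^{1+n_i+n_j}/(e^{kL}-1)$. By dominated convergence we may set $r=1$ and keep only the leading Taylor term of $\hat wB_{ij}$, with an error $o(L^{-3-n_i-n_j})$.

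Adding the half-space result of section 5.4 now amounts to replacing $|q|$ by

$$k+\frac{2k}{e^{2kL}-1}=k\coth kL=\frac1L+\frac2L\sum_{n\ge1}\frac{k^2}{k^2+k_n^2}.$$

For $\rho\ne0$ its inverse transform is $-U_L$. This proves Theorem 2. ∎

The light returned by a slab is exactly the light in a half-space that never passes depth $L$. Photons confined to any fixed depth, such as $4l^*$, therefore contribute nothing to the power laws.

To be quantitative, suppose $\Lambda\neq0$ and put $\Sigma_\nu=\sum_nn^{\nu+2}K_\nu(n\pi\rho/L)$. In the limit of Theorem 2, the fraction of the fourfold amplitude carried by photons that stay above depth $L$ is

$$\frac{2\pi^6}{945}\Big(\frac\rho L\Big)^7\Sigma_4.$$

This tends to 1 for $L\gg\rho$ and is exponentially small for $L\ll\rho$. The probing depth is thus proportional to $\rho$. In the same limit, (1) becomes

$$\frac{C_4}{C_2^{\,2}}\to\frac{\Sigma_0\Sigma_4}{2\,\Sigma_2^2},\tag{13}$$

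which tends to $21/10$ for $\rho\ll L$ and to $1/2$ for $\rho\gg L$.

## 7 Errors and limitations

The results are exact consequences of radiative transfer, which assumes a dilute suspension and neglects interference. We have also left out absorption and reflection at the walls.

The laws are asymptotic, and we have not determined how large $\rho/l^*$ must be for a given accuracy. They do not describe the centre of the halo, where low orders of scattering dominate [1, 3]. We have not excluded isolated sizes at which $\Lambda=0$. No comparison with experiment or simulation is made here.

## 8 On the position and shape of the source of diffusing photons

### 8.1 Position

In diffusion theory with an absorbing plane at $z=-z_e$, a unit isotropic source at depth $z_s$ gives the constant $c_0=3(z_s+z_e)/4\pi l^*$ deep in the medium. Comparison with (10) shows that $z_s=h-z_e$ is the only depth that reproduces the exact diffuse field.

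Write $m_0=(z-l^*\mu)P+Y$. Then $T_0Y=0$, with inflow $l^*\mu P$. Let $\tilde Y$ be the sum over orders of scattering for this inflow. Since $K$ preserves positive matrices and fixes $P$, we have $0\le\tilde Y\le l^*P$.

We claim that $\tilde Y=Y$. By (4) and boundedness, $\tilde Y$ has $F=0$ and constant $N$. For $u=\tilde Y-3NP$, the quantity $\mathcal E=\langle u,\mu u\rangle$ satisfies, by Lemma 1 and (3),

$$\mathcal E'\le-\tfrac\gamma8\|u\|^2\le-\tfrac\gamma8|\mathcal E|.$$

Being bounded, $\mathcal E$ must be nonnegative, and it decays at least as fast as $e^{-\gamma z/8}$. Hence $u\in X$, and Lemma 3 gives $\tilde Y=Y$ and $z_e=3N$. Since $h=l^*+\mathcal O_0[Y]$, we obtain $l^*\le h\le2l^*$.

Let $y(\mu)$ be the azimuthal mean of $\mathrm{tr}\,Y/2l^*$ at $z=0$, over outgoing directions with cosine $-\mu$. The relations $F=0$, $\mathcal E(0)\ge0$ and $z_e=3N$ give

$$\int_0^1\mu y\,d\mu=\tfrac13,\qquad\int_0^1\mu y^2d\mu\le\tfrac14,\qquad\frac{z_e}{l^*}=\tfrac38+\tfrac32\int_0^1\mu^2y\,d\mu.$$

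Apply the Cauchy–Schwarz inequality to $y-\frac23$ and $\mu-\frac23$ with weight $\mu$. It gives $|\int_0^1\mu^2y\,d\mu-\frac29|\le\frac1{36}$. Thus $\frac23\le z_e/l^*\le\frac34$, a range familiar from scalar theory, and Theorem 3(a) follows. ∎

The larger depths discussed in [1] describe where photons lose their direction. They cannot serve as the position of an equivalent source.

### 8.2 Shape

By (11), light polarised along $x$ feeds the diffuse field like a source with transverse profile $[1+\Lambda(\partial_x^2-\partial_y^2)+\cdots]\,\delta^{(2)}$. The apparent source is thus elongated, with $\langle x^2-y^2\rangle=4\Lambda$.

To compute $\Lambda$, take $iq=\xi e$ with $e=(1,i,0)$, so that $q\cdot q=0$ and $k=0$. Expand (7) as $m=m_0+\xi m_1+\frac12\xi^2m_2+\cdots$. By (9) and (11), $\mathcal O_1[m]/\mathcal O_0[m]=2\Lambda\xi^2$. Therefore

$$T_0m_1=-(e\cdot s)m_0,\qquad T_0m_2=-2(e\cdot s)m_1,\qquad\Lambda=\frac{\mathcal O_1[m_2]}{4h}.\tag{14}$$

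For spheres of any size, this reduces $\Lambda$ to three one-dimensional problems.

For Rayleigh scatterers, $l^*=1$ and $Kf=P\Gamma P$, with $\Gamma=(3/8\pi)\int f\,ds$. Symmetry under rotation and transposition forces the matrices belonging to $m_0,m_1,m_2$ to be

$$\Gamma_0=\mathrm{diag}(a,a,b),\qquad\Gamma_1=c\,(\hat ze^T+e\hat z^T),\qquad\Gamma_2=d\,ee^T.$$

Here $a,b,c,d$ are functions of $z$, which we set to zero for $z<0$. By section 8.1, $a-z$ and $b-z$ lie in $[0,1]$ for $z>0$. By (14), $\Lambda=(4h)^{-1}\int_0^\infty e^{-z}d(z)\,dz$.

Insert $m=\int_0^\infty e^{-t(1+\xi e\cdot s)}P\,\Gamma(z-t\mu)P\,dt$ into the definition of $\Gamma$, and expand in $\xi$. With $n=1-\mu^2$, this gives for $z>0$

$$c(z)=\tfrac38\int_{-1}^1\!d\mu\int_0^\infty\!dt\,e^{-t}\,n\big[(1+2\mu^2)c+t\mu(\mu^2a+nb)\big],\tag{15}$$

$$d(z)=\tfrac3{16}\int_{-1}^1\!d\mu\int_0^\infty\!dt\,e^{-t}\big[(1+\mu^2)^2d+4t\mu(1-\mu^4)c-t^2n^2\{(1+\mu^2)a-\mu^2b\}\big].\tag{16}$$

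The functions on the right are evaluated at $z-t\mu$. The kernel acting on $c$ in (15), and that acting on $d$ in (16), are positive with total mass $7/10$. Each equation is therefore solved by its Neumann series, and this solution is unique in $L^2$ with a slowly decaying exponential weight.

Combine $\mu$ with $-\mu$ in the source term of (15). For $\mu>0$, the difference of $\mu^2a+nb$ between depths $z+t\mu$ and $z-t\mu$ lies in $[t\mu-1,\ 2t\mu+1]$. The source term therefore lies in $[-\frac{47}{160},-\frac1{160}]$, and summing the series gives $-1\le c\le0$.

In (16), the term containing $c$ is then at most $\frac34\int_0^1\mu(1-\mu^4)\,d\mu=\frac14$. The expression in braces is at least $z+t\mu-\mu^2$ at depth $z+t\mu$, and at least $-\mu^2$ at depth $z-t\mu$. The whole source term is thus at most

$$\tfrac14-\tfrac3{16}\int_0^1n^2\,(2z+6\mu-4\mu^2)\,d\mu=\tfrac{67}{560}-\tfrac z5<\tfrac18-\tfrac z5 .$$

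The kernel maps $1$ to at most $\frac7{10}$, and maps $z$ to at least $\frac7{10}z$. Hence $d\le\frac{10}3(\frac18-\frac z5)$, and $\int_0^\infty e^{-z}d\,dz\le-\frac14$. Since $h\le2$, we conclude that $\Lambda\le-1/32$.

The closed form follows by the Wiener–Hopf method, as in [10–12]. Let $H_1(p),H_2(p)$ be Chandrasekhar's functions, evaluated at $1/p$, for

$$\Psi_1=\tfrac38n(1+2\mu^2),\qquad\Psi_2=\tfrac3{16}(1+\mu^2)^2.$$

They are analytic and nonzero in a half-plane $\mathrm{Re}\,p>-p_0$ with $p_0>0$, tend to 1 at infinity, and satisfy

$$\Theta_j(p):=1-\int_{-1}^1\frac{\Psi_j\,d\mu}{1+p\mu}=\frac1{H_j(p)H_j(-p)}.$$

Let $I_l(\mu)$ and $I_r(\mu)$ be the emergent intensities of $m_0$, polarised in and normal to the meridian plane [10]. Denote Laplace transforms by tildes, and put $\beta=b-a$. Then $h=I_r(1)$ and $\tilde\beta(1)=\lim_{\mu\to1}(I_l-I_r)/(1-\mu^2)$. The transformed equation for $\Gamma_0$ gives

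$$\tilde\beta-\tfrac38\int_{-1}^1\frac{(1-3\mu^2)\tilde a+n(2-3\mu^2)\tilde\beta}{1+p\mu}\,d\mu=\tfrac38\int_0^1\frac{I_r-(2-3\mu^2)I_l}{1-p\mu}\,\mu\,d\mu=:W(p).$$

Set $\hat c=\tilde c-\tilde\beta/p$ and $\hat d=\tilde d-4\hat c/p-2\tilde\beta/p^2$. Transforming (15) and (16), and integrating by parts in $\mu$, we find

$$\Theta_1\hat c=Z_1-\frac Wp,\qquad\Theta_2\hat d=Z_2-\frac{4\Theta_1\hat c}p-\frac{2W}{p^2}.\tag{17}$$

Here $-Z_1$ and $-Z_2$ are the transforms over $z<0$ of the right sides of (15) and (16). They are analytic for $\mathrm{Re}\,p<1$ and vanish at infinity.

Multiply the two equations (17) by $H_1(-p)$ and $H_2(-p)$ respectively. By Liouville's theorem, $\hat c/H_1$ and $\hat d/H_2$ equal the principal parts of the right sides at $p=0$. With $W=W_0+W_1p+\cdots$ and $x_j=-H_j'(0)/H_j(0)$, evaluation at $p=1$ gives

$$\Lambda=\frac{H_2(0)H_2(1)\big[(1+x_2-2x_1)W_0-W_1\big]-2H_1(0)H_1(1)W_0+\tilde\beta(1)}{2h}.\tag{18}$$

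This proves Theorem 3(b). A rough hand evaluation of (18) gives $\Lambda\approx-0.3\,l^{*2}$, a figure on which none of the proofs depends. The sign means that the source is stretched perpendicular to the incident polarisation.

For fixed $n_r$, the normalised Mie kernel is real analytic in $x>0$, uniformly in the angles. It tends to the Rayleigh kernel as $x\to0$. Lemma 1 holds at every $x\ge0$, so the construction of section 5.2 is analytic in $x>0$ and continuous at $x=0$. The same is then true of $\Lambda$, by (14). Since $\Lambda<0$ at $x=0$, it is negative for small $x$ and its zeros are isolated. This proves Theorem 3(c). ∎

## 9 Possible applications and conclusion

Relations (1) and (13) contain no property of the spheres. They can serve as a check on polarised Monte Carlo codes, including those used to build retrieval tables such as that of [7]. In a thick, index-matched sample, the limit of $\rho^2C_2/15$ measures $\Lambda$ without any absolute calibration of intensity. Since the probing depth grows with $\rho$, the outer lobes sample regions that snake photons do not reach.

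In summary, polarisation enters the distant halo only where the light joins and leaves a single diffusion mode. The resulting rank-one structure gives the far patterns for all three polariser arrangements in terms of two constants, $h$ and $\Lambda$. The apparent source lies within $4l^*/3$ of the surface, and its elongation produces lobes that fade only as powers of the distance.
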